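\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[T1]{fontenc}
\counterwithin{section}{part}
\renewcommand{\thepart}{\Roman{part}}
\newtheorem{thm}{Theorem}[part]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\def\Nat{\mathbb N}\def\Rea{\mathbb R}\def\Rat{\mathbb Q}\def\DD{\mathbb D}
\def\B{\mathcal B}\def\C{\mathcal C}\def\N{\mathcal N}\def\PP{\mathcal P}
\def\K{\mathcal K}\def\Sq{\mathcal S}\def\LL{\mathcal L}\def\E{\mathcal E}
\def\G{\boldsymbol\Gamma}\def\ep{\varepsilon}
\def\ext{\operatorname{ext}}\def\Clop{\operatorname{Clop}}
\newcommand{\Si}[1]{\boldsymbol\Sigma^0_{#1}}
\newcommand{\Pz}[1]{\boldsymbol\Pi^0_{#1}}
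\newcommand{\Dz}[1]{D_2(\boldsymbol\Pi^0_{#1})}
\newcommand{\iso}[1]{\langle #1\rangle_{\equiv}}
\newcommand{\hm}[1]{\langle #1\rangle_{\sim}}

\title[Borel complexities of $\C(K)$ spaces]{The Possible Borel Complexities of Isometry Classes of $\C(K)$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54H05, 46B04 (primary), 03E15, 46B25, 54F15 (secondary)}
\keywords{isometry class, Borel complexity, $\C(K)$ space, Vaught transform, dendrite, pseudo-solenoid}

\begin{document}

\begin{abstract}
We find all Borel complexities that the isometry class of an infinite-dimensional separable space $\C(K)$ can have. Such a class is complete for one of $\Pz\alpha$ ($\alpha\ge3$), $\Dz\alpha$ ($\alpha\ge3$ a successor) and $\Si\alpha$ ($\alpha\ge4$ a successor), and each of these possibilities occurs. C\'uth, Dole\v zal, Kurka and Rondo\v s obtained the first two types at odd levels from countable compacta. We realize all the others by one-dimensional continua.

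We also answer a question of these authors by showing that the class of all separable $\C(K)$ spaces is Borel, in fact $\Pz3$-complete.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

How hard is it to recognize a separable Banach space from the values of its norm on a countable dense set? Descriptive set theory measures this by the Borel complexity of the isometry class of the space. The aim of this paper is to list all the complexities that occur for the real Banach spaces $\C(K)$, where $K$ is an infinite metrizable compact space. We use the codings from \cite{CDDK1}.

\begin{definition*}
Let $V$ be the set of vectors in $c_{00}$ with rational coordinates, and let $\PP\subseteq\Rea^V$ consist of the restrictions to $V$ of pseudonorms on $c_{00}$. For $\mu\in\PP$, let $X_\mu$ be the completion of $(c_{00},\mu)$ modulo the kernel of $\mu$. The set $\PP_\infty$ of those $\mu$ for which $\dim X_\mu=\infty$, and its subset $\B$ of norms, are Polish spaces. Throughout, $\N$ stands for either of them. The \emph{isometry class} of $X$ is
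\[\iso X=\{\mu\in\N:X_\mu\text{ is linearly isometric to }X\}.\]
\end{definition*}

The isometry classes of $\ell_p$, $L_p[0,1]$ and $c_0$ were computed in \cite{CDDK2}; all of them are $\Pz3$. C\'uth, Dole\v zal, Kurka and Rondo\v s \cite{CDKR} reached arbitrarily high levels. Let $\beta$ be zero or a countable limit ordinal, let $n<\omega$, and suppose $\beta+n>0$. Their main theorem says that $\iso{\C([0,\omega^{\beta+n}\cdot k])}$ is $\Pz{\beta+2n+1}$-complete for $k=1$ and $\Dz{\beta+2n+1}$-complete for $k\ge2$, and that $\iso{\C(2^\Nat)}$ is $\Pz3$-complete. Here $D_2(\G)$ consists of the differences of two $\G$ sets. These examples give no even level, no limit level and no additive class.

Let $\LL$ be the following list of classes, where $\alpha<\omega_1$:
\[\Pz\alpha\ (\alpha\ge3),\qquad \Dz\alpha\ (\alpha\ge3\text{ a successor}),\qquad \Si\alpha\ (\alpha\ge4\text{ a successor}).\]
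Our main result is that this list is the full answer.

\begin{thmx}\label{A}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every infinite metrizable compact space $K$ there is $\G\in\LL$ such that $\iso{\C(K)}$ is $\G$-complete, both in $\B$ and in $\PP_\infty$.
\item Every $\G\in\LL$ occurs in this way. One can take for $K$ a dendrite if $\G\supseteq\Pz4$, and a pseudo-solenoid if $\G=\Si4$.
\item The isometry class of any infinite-dimensional separable Banach space is either a $\Si3$ set or complete for a class from $\LL$.
\end{enumerate}
\end{thmx}

Thus, outside $\Si3$, the $\C(K)$ spaces already exhibit every complexity that an isometry class can have.

In \cite{CDKR} the spaces $\C(K)$ with $K$ zero-dimensional are shown to form a $\Pz3$-complete set, and it is asked whether the set of all $\C(K)$ spaces is Borel. The answer is positive.

\begin{thmx}\label{B}
The set $\{\mu\in\N:X_\mu\text{ is isometric to a }\C(K)\text{ space}\}$ is $\Pz3$-complete.
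\end{thmx}

It is also proved in \cite{CDKR} that $\iso{\C(K)}$ has the same complexity as the homeomorphism class of $K$ when $K$ is countable, but not when $K$ is the Cantor set. Both facts are instances of the next theorem, through which we obtain our examples. We write $\hm K$ for the set of copies of $K$ in the hyperspace of the Hilbert cube. The symbol $\G_\alpha$ denotes one of $\Si\alpha$, $\Pz\alpha$, $\Dz\alpha$, and $\G_{1+\alpha}$ is the class of the same type at level $1+\alpha$.

\begin{thmx}\label{C}
Let $K$ be an infinite metrizable compact space.
\begin{enumerate}[label=(\roman*)]
\item Let $\G_\alpha\in\LL$. If $K$ is zero-dimensional or $\alpha\ge\omega$, then $\iso{\C(K)}\in\G_\alpha$ if and only if $\hm K\in\G_\alpha$.
\item Let $\G_{1+\alpha}\in\LL$. If $K$ is perfect, then $\iso{\C(K)}\in\G_{1+\alpha}$ if and only if $\hm K\in\G_\alpha$.
\end{enumerate}
\end{thmx}

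The model for Theorem~\ref{A} is the list of Scott complexities of countable structures, completed by Alvir, Greenberg, Harrison-Trainor and Turetsky \cite{AGHT} after work of A.~Miller and D.~Miller. To exclude the classes outside $\LL$, we adapt the invariant descriptive set theory behind that list, which goes back to Vaught \cite{Va}. For all but six of the classes in $\LL$, our examples start from the linear orders of Gonzalez and Rossegger \cite{GR} and of Gonzalez, Harrison-Trainor and Ho \cite{GHH}. We code these orders by dendrites so that the complexity rises by exactly one level. Countable structures were coded by dendrites earlier by Camerlo, Darji and Marcone \cite{CDM}.

The tools connecting $\C(K)$ with $K$ have relatives in computable analysis. Effective Banach--Stone duality is studied in \cite{BHM} for zero-dimensional spaces, and \cite{KMN} shows that it fails in general if $K$ is presented by finite covers. For this reason we present $K$ by a dense sequence. An arithmetical upper bound for recognizing $\C[0,1]$ is given in \cite{FHMNT}. Harrison-Trainor and Haydar \cite{HH} showed that the arc and the circle are one level harder to recognize from a dense sequence than in the hyperspace. They conjectured a general shift of the kind that underlies Theorem~\ref{C}(ii).

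The paper has two parts. In Part~\ref{p1} we pass continuously from norms to dense sequences and back. In Part~\ref{p2} we compute the complexities and prove Theorems~\ref{A}, \ref{B} and~\ref{C}.

\subsection*{Notation}
Banach spaces are real, and $\equiv$ means linear isometry. We put $\Nat=\{1,2,\dots\}$ and $\Nat_0=\Nat\cup\{0\}$. The Hilbert cube $Q=[0,1]^\Nat$ carries the metric $\rho(x,y)=\sum_i2^{-i}|x_i-y_i|$, and $\K(Q)$ is the space of its nonempty compact subsets with the Hausdorff metric. By $\Sq$ we denote the $G_\delta$ set of sequences $x\in Q^{\Nat_0}$ with infinite range, and by $K_x$ the closure of this range.

As in \cite{Ke}, a set is $\G$-\emph{hard} if every $\G$ subset of a zero-dimensional Polish space is a continuous preimage of it, and $\G$-\emph{complete} if it also lies in $\G$. The letter $Z$ always denotes a zero-dimensional Polish space. Every open cover of $Z$ is refined by a clopen partition. Hence a choice that can be made constant near each point can be made locally constant on $Z$. A set-valued map $z\mapsto F_z$ is \emph{lower semicontinuous} if $\{z:F_z\cap U\ne\emptyset\}$ is open for every open $U$.

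\part{Norms of $\C(K)$ spaces and dense sequences in $K$}\label{p1}

We need a form of the Banach--Stone theorem that is continuous in a parameter. In Section~\ref{s:rec} we characterize $\C(K)$ spaces by a $\Pz3$ condition and extract a dense sequence in $K$ from the norm. In Section~\ref{s:con} we go in the opposite direction. We begin with a selection lemma.

\begin{lemma}\label{sel}
Let $z\mapsto F_z$ be a lower semicontinuous map from $Z$ to the nonempty closed subsets of $Q$. There are continuous maps $y_k:Z\to Q$, $k\in\Nat_0$, such that $F_z=\overline{\{y_k(z):k\in\Nat_0\}}$ for every $z$. If all $F_z$ are infinite, the sequences $(y_k(z))_k$ can be made injective.
\end{lemma}

\begin{proof}
By Michael's zero-dimensional selection theorem \cite{Mi}, every map of this kind has a continuous selection. Fix one selection $g$ of $F$. For $U$ in a countable base of $Q$, write $\{z:F_z\cap U\neq\emptyset\}$ as a countable union of clopen sets. On each of them take a selection of $\overline{F_z\cap U}$ and extend it by $g$. These are the maps $y_k$.

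Suppose all $F_z$ are infinite, and enumerate $\Nat_0\times\Nat$ as $(k_n,j_n)_{n\ge0}$. Given $x_0,\dots,x_{n-1}$, for each $z$ there is $l$ such that $y_l(z)\notin\{x_m(z):m<n\}$ and
\[\rho\big(y_{k_n}(z),\{x_0(z),\dots,x_{n-1}(z),y_l(z)\}\big)<1/j_n.\]
Both conditions are open in $z$. Choose $l=l(z)$ locally constant and put $x_n(z)=y_{l(z)}(z)$. Then $(x_n(z))_n$ is injective and dense in $F_z$.
\end{proof}

\section{Recovering the compact space}\label{s:rec}

The following criterion uses triple products, whose relevance to spaces of continuous functions is known from \cite{FR}.

\begin{lemma}\label{char}
Let $V$ be a dense subset of a nonzero Banach space $X$, and let $E$ be the $w^*$-closure of $\ext B_{X^*}$. Then $X$ is isometric to a $\C(K)$ space if and only if
\begin{enumerate}[label=(\alph*)]
\item there is $v\in V$ with $|\varphi(v)|\ge1$ for all $\varphi\in E$, and
\item for all $u_1,u_2,u_3\in V$ and $k\in\Nat$ there is $w\in V$ such that
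\[|\varphi(u_1)\varphi(u_2)\varphi(u_3)-\varphi(w)|\le1/k\quad\text{for all }\varphi\in E.\]
\end{enumerate}
In this case $K$ is homeomorphic to the quotient of $E$ that identifies $\varphi$ with $-\varphi$.
\end{lemma}

\begin{proof}
If $X=\C(K)$, then $E=\{\pm\delta_p:p\in K\}$, which gives the last assertion. For (a) and (b), approximate the constant $2$ and the product $u_1u_2u_3$.

Conversely, take $v$ from (a) and put $K=\{\varphi\in E:\varphi(v)\ge1\}$. Since $E=K\cup(-K)$, evaluation identifies $X$ isometrically with a closed subspace of $\C(K)$ that separates points. By (b), this subspace is closed under triple products, so it contains $v\,p(v^2)$ for every polynomial $p$. Approximating $t^{-1/2}$ on $[1,\|v\|^2]$, we see that it contains $1$. It is therefore a unital subalgebra, and the Stone--Weierstrass theorem applies.
\end{proof}

\begin{prop}\label{down}
The set $\N_{\C}$ of those $\mu\in\N$ for which $X_\mu$ is isometric to a $\C(K)$ space is $\Pz3$. For every continuous $\mu:Z\to\N$ there is a continuous $x:Z\to\Sq$ such that $X_{\mu(z)}\equiv\C(K_{x(z)})$ whenever $\mu(z)\in\N_\C$.
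\end{prop}

\begin{proof}
Identify a functional on $X_\mu$ with the sequence of its values on the unit vectors of $c_{00}$. The dual ball with the $w^*$-topology becomes the compact convex set
\[B_\mu=\{\varphi\in\Rea^\Nat:|\varphi(v)|\le\mu(v)\text{ for all }v\in V\}.\]
Put $E_\mu=\overline{\ext B_\mu}$. This set is infinite by the Krein--Milman theorem.

We claim that $\{\mu:E_\mu\subseteq F\}$ is closed for every closed $F\subseteq\Rea^\Nat$. Let $\mu_k\to\mu$ and $E_{\mu_k}\subseteq F$. Given $v\in V$, pick $\varphi_k\in E_{\mu_k}$ with $\varphi_k(v)=\mu_k(v)$. This sequence is bounded in each coordinate, so it has a cluster point $\varphi\in F\cap B_\mu$, and $\varphi(v)=\mu(v)$. By the Hahn--Banach theorem, $B_\mu$ is the closed convex hull of $F\cap B_\mu$. Milman's theorem now gives $E_\mu\subseteq F$.

By the claim, (a) and (b) of Lemma~\ref{char} are $\Si2$ and $\Pz3$ conditions on $\mu$, respectively. The claim also says that $\mu\mapsto E_\mu$ is lower semicontinuous. Let $\kappa$ be the map $\varphi\mapsto(\varphi_i\varphi_j)_{i,j}$ followed by an embedding of $\Rea^{\Nat\times\Nat}$ into $Q$. Its fibres are the sets $\{\pm\varphi\}$. It remains to apply Lemma~\ref{sel} to $F_z=\kappa(E_{\mu(z)})$.
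\end{proof}

\section{Constructing the norm}\label{s:con}

The supremum norm of a fixed function on $K_x$ is only lower semicontinuous in $x$. We therefore build a basis whose linear combinations attain their norms at known terms of the sequence. The construction combines representing matrices \cite{LL} and peaked partitions of unity \cite{MP}, given by Shepard's interpolation formula, with a finite injury argument.

\begin{prop}\label{up}
Let $x:Z\to\Sq$ be continuous and let $A\subseteq Z$ be $\Pz3$. There is a continuous $\mu:Z\to\B$ such that $X_{\mu(z)}\equiv\C(K_{x(z)})$ for $z\in A$, while $X_{\mu(z)}$ is isometric to no $\C(K)$ space for $z\notin A$.
\end{prop}

\begin{proof}
By Lemma~\ref{sel} we may assume that each $x(z)$ is injective. By \cite[23.A]{Ke} there are locally constant $a_n:Z\to\Nat$ such that $z\in A$ if and only if $a_n(z)\to\infty$. We suppress $z$ from the notation. Let $\Delta_t$ be the set of probability vectors on $\{0,\dots,t\}$, and let $\sigma=(\frac12,\frac12,0,0,\dots)$.

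We recursively build a tree on $\Nat$ with root $1$, in which $n\ge2$ has a parent $\pi(n)<n$. Along with it we define radii $r_n>0$, starting with $r_0=r_1=4$. Suppose that $t\ge1$ and that the tree and the radii are defined up to $t$. Put
\[N_t=\{x_m:m\le t,\ r_m\ge r_t\}.\]
For $y\in Q\setminus\{x_0,\dots,x_t\}$ give each $m\le t$ the weight
\[\frac{(\min\{r_m,r_t\}-\rho(y,x_m))^+}{\rho(y,x_m)},\]
and add $(\rho(y,N_t)-r_t/2)^+$ to the weight of $0$. The total weight is positive. Normalizing gives $\varphi_t(y)\in\Delta_t$. Let $\varphi_t(x_m)$ be the point mass at $m$. Then $\varphi_t:Q\to\Delta_t$ is continuous, and
\begin{equation}\label{supp}
\rho(y,N_t)\le r_t/2\ \text{ and }\ \varphi_t(y)(m)>0\quad\Longrightarrow\quad\rho(y,x_m)<\min\{r_m,r_t\}.
\end{equation}
Choose $0<\gamma_t\le2^{-t}$, not larger than any earlier $\gamma_s$, such that
\begin{equation}\label{osc}
\|\varphi_s(y)-\varphi_s(y')\|_1\le2^{-t}\quad\text{whenever }1\le s\le t\text{ and }\rho(y,y')\le\gamma_t.
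\end{equation}

Now let $n=t+1$. For each $1\le s<n$ we decide whether $s$ \emph{accepts} $n$, in such a way that
\begin{equation}\label{acc}
\rho(x_n,N_s)\le r_s/4\ \Longrightarrow\ s\text{ accepts }n\ \Longrightarrow\ \rho(x_n,N_s)<r_s/2.
\end{equation}
The root accepts every $n$. Let $1=s_1<\dots<s_k=n-1$ be the path from the root to $n-1$. Take the largest $j\le\min\{k,a_n\}$ such that $s_1,\dots,s_j$ all accept $n$, and put
\[\pi(n)=s_j,\qquad r_n=\gamma_{\pi(n)},\qquad p_n=(1-2^{-\pi(n)})\varphi_{\pi(n)}(x_n)+2^{-\pi(n)}\sigma\in\Delta_{\pi(n)}.\]
This completes the recursion. A node $n$ has at most $a_n$ proper ancestors, and all of them accept $n$. They all lie on the path to $n-1$. Hence, if $s$ is a proper ancestor of $n$, it is a proper ancestor of every $m$ with $s<m\le n$.

The choices can be made locally constant in $z$. For \eqref{acc}, insert a clopen set between a closed set and an open set. For \eqref{osc}, use the compactness of $Q$ and the joint continuity of $\varphi_s$ in $(z,y)$, which is seen by multiplying all weights by $\prod_{m\le s}\rho(y,x_m)$. Thus each $p_n$ is continuous in $z$.

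For $t\ge1$ let
\[E_t=\{f\in\ell_\infty(\Nat_0):f(n)=\langle p_n,f\rangle\text{ for all }n>t\},\qquad X=\overline{\textstyle\bigcup_tE_t}.\]
Restriction to $\{0,\dots,t\}$ maps $E_t$ isometrically onto $\ell_\infty^{t+1}$. Let $u_0\in E_1$ begin with $(1,0)$. For $t\ge1$ let $u_t\in E_t$ be $0$ before $t$ and $1$ at $t$. Then $u_0,\dots,u_t$ is a basis of $E_t$, and
\[\mu(c_0,\dots,c_t,0,\dots)=\Big\|\sum_{i\le t}c_iu_i\Big\|=\max_{m\le t}\Big|\sum_{i\le t}c_iu_i(m)\Big|\]
defines a norm on $c_{00}$. It depends continuously on $z$, and $X_\mu\equiv X$. We have to identify $X$.

\begin{claim}
If $a_n\to\infty$, every node has finitely many children.
\end{claim}
\begin{proof}
Let $t$ be the $j$th node on its path from the root. Let $n$ be a child of $t$, not the first one, with $a_n>j$. Then $t\ne n-1$, so the path to $n-1$ passes through a child $s$ of $t$. By the choice of $\pi(n)$, the node $s$ does not accept $n$. All nodes strictly between $s$ and $n$ descend from $s$. Hence every child $m<n$ of $t$ satisfies $m\le s$ and $r_m=\gamma_t=r_s$, so $x_m\in N_s$. By \eqref{acc}, $\rho(x_n,x_m)>\gamma_t/4$. Since $Q$ is totally bounded, there are only finitely many such $n$.
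\end{proof}

\begin{claim}
Let $t$ be an ancestor of all $n>t$, let $f\in E_t$ with $\|f\|\le1$, and put $F(y)=\langle\varphi_t(y),f\rangle$. Then $d(n):=|f(n)-F(x_n)|\le6\cdot2^{-t}$ for every $n$.
\end{claim}
\begin{proof}
We have $d(n)=0$ for $n\le t$. For $n>t$ we have $\pi(n)\ge t$, and we show by induction that
\begin{equation}\label{ind}
d(n)+2^{-\pi(n)}\le3\sum_{i=t}^{\pi(n)}2^{-i}.
\end{equation}
Put $s=\pi(n)$. Then $|f(n)-\langle\varphi_s(x_n),f\rangle|\le2\cdot2^{-s}$, which settles the case $s=t$. If $s>t$, it gives
\[d(n)\le2\cdot2^{-s}+\max_m\big(d(m)+|F(x_m)-F(x_n)|\big),\]
where $m$ runs over the support of $\varphi_s(x_n)$. As $s$ accepts $n$, \eqref{supp} yields $\rho(x_n,x_m)<\min\{r_m,r_s\}$.

If $m\le t$, we use $r_s=\gamma_{\pi(s)}\le\gamma_t$; by \eqref{osc} the bracket is at most $2^{-t}$. If $t<m\le s$, we use $r_m=\gamma_{\pi(m)}$; the bracket is at most $d(m)+2^{-\pi(m)}$, where $t\le\pi(m)<s$. In both cases the bracket is at most $3\sum_{i=t}^{s-1}2^{-i}$, and \eqref{ind} follows.
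\end{proof}

Suppose $a_n\to\infty$. By Claim~1 and K\"onig's lemma the tree has an infinite branch. Every $t$ on it is an ancestor of all $n>t$. Put
\[Y=\{(g(x_n))_n:g\in\C(K_x)\}\equiv\C(K_x).\]
The spaces $E_t$ increase, so Claim~2 gives $X\subseteq Y$. Conversely, let $g\in\C(K_x)$ with $\|g\|\le1$. For $t$ on the branch take $f\in E_t$ with $f(m)=g(x_m)$ for $m\le t$. Since $t$ accepts every $n>t$, Claim~2 and \eqref{supp} give
\[\sup_n|f(n)-g(x_n)|\le6\cdot2^{-t}+\sup\{|g(y)-g(y')|:\rho(y,y')\le r_t\}.\]
As $r_t=\gamma_{\pi(t)}\to0$ along the branch, we conclude that $X=Y$.

Suppose $a_n\not\to\infty$. Then infinitely many nodes have bounded depth, so some $t$ has infinitely many children. Let $\delta_n\in B_{X^*}$ be evaluation at $n$. It is an extreme point, because its restriction to $E_s\equiv\ell_\infty^{s+1}$ is extreme for every $s>n$. Along a sequence of children $n$ of $t$, the vectors $p_n$ converge to some $p\in\Delta_t$ with $p(0),p(1)>0$. By the definition of the spaces $E_s$, the corresponding $\delta_n$ converge weak$^*$ to $\sum_{m\le t}p(m)\delta_m$. This functional is not extreme, since $\delta_0\ne\delta_1$. Thus $\ext B_{X^*}$ is not $w^*$-closed, and $X$ is not a $\C(K)$ space.
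\end{proof}

\part{Borel complexities of $\C(K)$ and $\hm K$}\label{p2}

In Section~\ref{s:list} we prove Theorem~\ref{B} and exclude the classes outside $\LL$. Section~\ref{s:hom} contains the proof of Theorem~\ref{C}. The examples are constructed in Sections~\ref{s:comb} and~\ref{s:sol}, and Section~\ref{s:end} collects the results.

\subsection*{Category quantifiers}
We first recall a standard technique; compare \cite{Va}. Every $\G_\alpha$ set has the form $A\setminus B$ with $A,B\in\Si\alpha$, where $B$ is empty for the additive type and $A$ is the whole space for the multiplicative type. The classes in $\LL$ are closed under intersections with $\Pz3$ sets. If $\G_{1+\alpha}\in\LL$, then $\G_\alpha$ is closed under intersections with $G_\delta$ sets.

Let $Y,T$ be Polish spaces and let $y\mapsto T_y\subseteq T$ be lower semicontinuous with nonempty closed values. For Borel $A\subseteq Y\times T$ and open $W\subseteq T$ put
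\[A^W=\{y\in Y:A_y\cap W\cap T_y\text{ is nonmeager in }T_y\}.\]
If $A$ is open, so is $A^W$. With $W'$ running over a countable base, the Baire property gives
\begin{equation}\label{cat}
\Big(\bigcup_nA_n\Big)^W=\bigcup_nA_n^W,\qquad (A^c)^W=\bigcup_{W'\subseteq W}\big(\{y:W'\cap T_y\ne\emptyset\}\setminus A^{W'}\big).
\end{equation}
By induction, $A\in\Si\alpha$ implies $A^W\in\Si\alpha$. Moreover, if $(A\setminus B)_y$ is comeager in $T_y$ for $y\in C$ and meager in $T_y$ for $y\notin C$, then
\begin{equation}\label{dif}
C=A^T\setminus B^T.
\end{equation}

A \emph{lift} of a nonempty Polish space $Y$ is a continuous open surjection $\Phi:\Nat^\Nat\to Y$. Lifts exist by \cite[7.14]{Ke}.

\begin{lemma}\label{lift}
Let $\Phi$ be a lift of $Y$ and let $C\subseteq Y$ be Borel. Then $C\in\G_\alpha$ if and only if $\Phi^{-1}(C)\in\G_\alpha$. If $Y\setminus C\notin\G_\alpha$, then $C$ is $\G_\alpha$-hard.
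\end{lemma}

\begin{proof}
For the first assertion use \eqref{dif} with $T_y=\Phi^{-1}(y)$. The second follows from the first and Wadge's lemma \cite[21.14]{Ke}, applied to $\Phi^{-1}(C)$.
\end{proof}

\section{General bounds}\label{s:list}

For an infinite metrizable compact space $K$, let $\Sq(K)$ be the set of those $x\in\Sq$ for which $K_x$ is homeomorphic to $K$.

\begin{prop}\label{trans}
The set $\iso{\C(K)}$ is $\Pz3$-hard. For $\G\in\LL$, it belongs to $\G$ if and only if $\Sq(K)$ does.
\end{prop}

\begin{proof}
Hardness follows from Proposition~\ref{up} with a constant map $x$. If $\Phi$ is a lift of $\Sq$, then by Proposition~\ref{up} with $A=Z$ and the Banach--Stone theorem, $\Phi^{-1}(\Sq(K))$ is a continuous preimage of $\iso{\C(K)}$. If $\Phi$ is a lift of $\N$, then by Proposition~\ref{down}, $\Phi^{-1}(\iso{\C(K)})$ is the intersection of a $\Pz3$ set with a continuous preimage of $\Sq(K)$. Apply Lemma~\ref{lift}.
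\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The set is $\Pz3$ by Proposition~\ref{down}. It is $\Pz3$-hard by Proposition~\ref{up} with a constant map $x$.
\end{proof}

\begin{prop}\label{tri}
Let $X$ be an infinite-dimensional separable Banach space. If $O=\iso X$ is not $\Si3$, then it is complete for a class from $\LL$.
\end{prop}

\begin{proof}
The set $O$ is Borel, since linear isometry is Borel reducible to the orbit relation of a Polish group action \cite{Me} and orbits are Borel \cite[15.14]{Ke}.

For $\mu\in\N$ let $q_\mu:\ell_1(V)\to X_\mu$ send the unit vector indexed by $v$ to $v/\max\{1,\mu(v)\}$. These vectors are dense in the unit ball, so $q_\mu$ is an open surjection of norm one. For $t\in T:=\ell_1(V)^\Nat$ let $\mu\cdot t$ be the pseudonorm $c\mapsto\|\sum_nc_nq_\mu(t_n)\|$. The map $(\mu,t)\mapsto\mu\cdot t\in\PP$ is continuous. For Borel $A\subseteq\N$ put
\[A^\Delta=\{\mu\in\N:\mu\cdot t\in A\text{ for nonmeagerly many }t\in T\}.\]

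The map $T\to X_\mu^\Nat$ induced by $q_\mu$ is a continuous open surjection. So $\mu\in A^\Delta$ exactly when nonmeagerly many sequences in $X_\mu$ induce a pseudonorm in $A$. In particular, $A^\Delta$ is \emph{invariant}, that is, a union of isometry classes. A generic sequence in $X_\mu$ is dense and linearly independent. Hence, for comeagerly many $t$, the pseudonorm $\mu\cdot t$ lies in $\B$ and codes $X_\mu$. Using the category quantifiers with $T_\mu=T$, we obtain the following facts.
\begin{itemize}
\item The transform preserves countable unions and each class $\Si\alpha$.
\item If $\mu\in A^\Delta\setminus B^\Delta$, then $\iso{X_\mu}$ meets $A\setminus B$.
\item If $A\setminus B$ is invariant, then it equals $A^\Delta\setminus B^\Delta$.
\end{itemize}
They have three consequences for $O$.

(a) \emph{If $O\in\Si{\beta+1}\cap\Pz{\beta+1}$ with $\beta\ge1$, then $O\in\Dz\beta$.} By the Hausdorff--Kuratowski theorem \cite[22.27]{Ke}, there is a countable increasing transfinite sequence of $\Si\beta$ sets $A_\xi$, ending with $\N$, such that each $A_\xi\setminus A_{<\xi}$ is contained in $O$ or disjoint from $O$. Here $A_{<\xi}=\bigcup_{\eta<\xi}A_\eta$. Take the least $\xi$ for which $A_\xi^\Delta$ meets $O$. Then $O\subseteq A_\xi^\Delta\setminus A_{<\xi}^\Delta$. So $A_\xi\setminus A_{<\xi}$ meets $O$ and is therefore contained in $O$. This forces $O=A_\xi^\Delta\setminus A_{<\xi}^\Delta$.

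(b) \emph{If $\N\setminus O\in\Dz\beta$, then $O\in\Si\beta$ or $O\in\Pz\beta$.} Indeed, $\N\setminus O=A^\Delta\setminus B^\Delta$ with $A,B\in\Si\beta$. Thus $O$ is the union of the invariant sets $B^\Delta$ and $\N\setminus A^\Delta$, and so equals one of them.

(c) \emph{Let $\lambda$ be a limit ordinal. If $O\in\Dz\lambda$, then $O\in\Pz\lambda$. If $O\in\Si\lambda$, then $O\in\Si\beta$ for some $\beta<\lambda$.} Write $O=A^\Delta\setminus B^\Delta$, where $B\in\Si\lambda$ and $A=\bigcup_nA_n$ with each $A_n$ of class below $\lambda$. Some $A_n^\Delta$ contains $O$, so $O=A_n^\Delta\setminus B^\Delta$. In the second case we may take $B=\emptyset$.

Let $\alpha$ be least with $O\in\Dz\alpha$. Then $\alpha\ge3$, and $O\notin\Si\alpha\cap\Pz\alpha$ by (a) and (c). We apply Lemma~\ref{lift}. If $O\in\Pz\alpha$, it is $\Pz\alpha$-complete. If $O\in\Si\alpha$, it is $\Si\alpha$-complete, $\alpha\ge4$, and $\alpha$ is a successor by (c). Otherwise $O$ is $\Dz\alpha$-complete by (b), and $\alpha$ is again a successor by (c).
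\end{proof}

\section{Comparison with the homeomorphism classes}\label{s:hom}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{trans} we may replace $\iso{\C(K)}$ by $\Sq(K)$. For open $U\subseteq Q$, the set $\{x:K_x\cap U\ne\emptyset\}$ is open and $\{x:K_x\subseteq U\}$ is $F_\sigma$. Hence
\begin{equation}\label{easy}
\hm K\in\G_\alpha\quad\Longrightarrow\quad\Sq(K)\in\G_{1+\alpha}.
\end{equation}
Next, apply Lemmas~\ref{sel} and~\ref{lift} to a lift of the $G_\delta$ set of infinite compacta. For $\G_\alpha\in\LL$ this shows that $\Sq(K)\in\G_\alpha$ implies $\hm K\in\G_\alpha$. Since $1+\alpha=\alpha$ for $\alpha\ge\omega$, only two implications remain.

\smallskip
\emph{Let $K$ be zero-dimensional and $\hm K\in\G_\alpha$, where $\G_\alpha\in\LL$.} We show that $\Sq(K)\in\G_\alpha$. As in \cite{BHM}, the point is that a dense sequence detects lower bounds on the sizes of clopen sets.

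The map that sends a Boolean algebra with domain $\Nat$ to its set of ultrafilters in $2^\Nat\subseteq Q$ is continuous. So the isomorphism class of the algebra $\Clop(K)$ of clopen sets is in $\G_\alpha$. By Vaught's form of the Lopez-Escobar theorem \cite{Va}, this class is defined among Boolean algebras by $\psi\wedge\neg\psi'$, where $\psi,\psi'$ are $\Sigma_\alpha$ sentences of $L_{\omega_1\omega}$. One conjunct is absent for the additive and multiplicative types.

The zero-dimensional compacta form a $G_\delta$ set, so $\Sq_0=\{x\in\Sq:\dim K_x=0\}$ is $\Pz3$. Fix a countable base of $Q$ that contains $\emptyset$ and is closed under finite unions. For a tuple $\bar U=(U_1,\dots,U_k)$ from this base, let $\Sq_{\bar U}$ consist of those $x\in\Sq_0$ for which $K_x$ misses every $\partial U_i$. It is $F_\sigma$ in $\Sq_0$. For such $x$ the sets $U_i\cap K_x$ are clopen, and every tuple of clopen subsets of $K_x$ arises in this way. For a formula $\theta$ put
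\[[\theta,\bar U]=\{x\in\Sq_{\bar U}:\Clop(K_x)\models\theta(U_1\cap K_x,\dots,U_k\cap K_x)\}.\]

The tuple divides $K_x$ into $2^k$ clopen cells. The condition that a given cell has at least $j$ points is open in $\Sq_{\bar U}$. Split $\Sq_{\bar U}$ into finitely many $F_\sigma$ pieces according to which cells are empty. On each piece, an existential formula is equivalent to a disjunction of statements that the nonempty cells can be divided into prescribed numbers of nonempty clopen sets. These are open conditions. Hence $[\theta,\bar U]$ is $F_\sigma$ in $\Sq_0$ for every $\Pi_1$ formula $\theta$.

Existential quantifiers become countable unions over the base. By induction, for $\beta\ge2$ the set $[\theta,\bar U]$ is $\Si\beta$ in $\Sq_0$ if $\theta$ is $\Sigma_\beta$, and it is $\Si{\beta+1}$ if $\theta$ is $\Pi_\beta$. Therefore $\Sq(K)$ is $\G_\alpha$ in $\Sq_0$, and so in $\Sq$.

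\smallskip
\emph{Let $K$ be perfect and $\Sq(K)\in\G_{1+\alpha}$, where $\G_{1+\alpha}\in\LL$.} We show that $\hm K\in\G_\alpha$. Use the category quantifiers with $Y$ the $G_\delta$ set of perfect members of $\K(Q)$ and
\[T=C(Q,Q)\times Q^{\Nat_0},\qquad T_L=C(Q,Q)\times L^{\Nat_0}.\]
For $A\subseteq Q^{\Nat_0}$ put $\widehat A=\{(L,h,y):h\circ y\in A\}$. We claim that $\widehat A^{\,W}$ is open whenever $A$ is \emph{closed}.

Let $L\in\widehat A^{\,W}$. A nonmeager closed set has an interior point. So there are $(h_0,y^0)\in T_L$, $k\in\Nat$ and $\ep>0$ such that
\[W_\ep=\{(h,y)\in T:\rho(h,h_0)<\ep,\ \rho(y_i,y^0_i)<\ep\text{ for }i\le k\}\]
is contained in $W$ and $h\circ y\in A$ for all $(h,y)\in W_\ep\cap T_L$. Here $\rho(h,h_0)$ is the uniform distance. Choose $\eta<\ep/2$ so that $\rho(u,v)<\eta$ implies $\rho(h_0(u),h_0(v))<\ep/2$. Let $L'\in Y$ be at distance less than $\eta$ from $L$. Then $W_\eta\cap T_{L'}\ne\emptyset$.

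Take any $(h',y')\in W_\eta\cap T_{L'}$ and $n\ge k$. As $L$ is perfect, there is $y\in L^{\Nat_0}$ such that $y_0,\dots,y_n$ are distinct and $\rho(y_i,y_i')<\eta$ for $i\le n$. Then $\rho(h_0(y_i),h'(y_i'))<\ep$. Choose continuous $b_i:Q\to[0,1]$ with $b_i(y_i)=1$ and with disjoint supports, and put
\[h=\Big(1-\sum_{i\le n}b_i\Big)h_0+\sum_{i\le n}b_i\,h'(y_i').\]
If the supports are small enough, then $(h,y)\in W_\ep\cap T_L$. So $h\circ y\in A$, and this sequence agrees with $h'\circ y'$ up to index $n$. Since $A$ is closed and $n$ is arbitrary, $h'\circ y'\in A$. Hence $L'\in\widehat A^{\,W}$, which proves the claim.

By the claim and \eqref{cat}, $A\in\Si{1+\alpha}$ implies $\widehat A^{\,W}\in\Si\alpha$ for every $\alpha\ge1$. For generic $(h,y)\in T_L$, the map $h$ is an embedding and $y$ is dense in $L$, so $h\circ y\in\Sq(L)$. Write $\Sq(K)=\Sq\cap(A\setminus B)$ with $A,B\in\Si{1+\alpha}$ according to the type of $\G$. By \eqref{dif}, $\hm K=\widehat A^{\,T}\setminus\widehat B^{\,T}$. This set is $\G_\alpha$ in $Y$, and so in $\K(Q)$.
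\end{proof}

\begin{cor}\label{shift}
Let $K$ be perfect and $\G_{1+\alpha}\in\LL$. If $\hm K$ is $\G_\alpha$-complete, then $\iso{\C(K)}$ is $\G_{1+\alpha}$-complete.
\end{cor}

\begin{proof}
By Propositions~\ref{trans} and~\ref{tri}, the isometry class is complete for some $\G'_{1+\beta}\in\LL$. Theorem~\ref{C}(ii) gives both $\G'_{1+\beta}\subseteq\G_{1+\alpha}$ and $\G_\alpha\subseteq\G'_\beta$. Hence $\G'_{1+\beta}=\G_{1+\alpha}$.
\end{proof}

\section{Dendrites of prescribed complexity}\label{s:comb}

A \emph{dendrite} is a locally connected metrizable continuum containing no simple closed curve; see \cite[Chapter~X]{Na} for the basic facts. Two points $u,v$ of a dendrite $K$ are joined by a unique arc $[u,v]$, which lies in every subcontinuum containing them. The \emph{median} of $u,v,w$ is the unique common point of $[u,v]$, $[v,w]$ and $[u,w]$. We call the components of $K\setminus\{x\}$ the \emph{directions} at $x$; they are open. A \emph{branch point} is a point with at least three directions. The dendrites form a $\Pz3$ subset of $\K(Q)$ by \cite{CDM}.

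\subsection{Combs}
Let $\DD=\Rat\cap(0,1)$. A \emph{colouring} is a map $c:\DD\to\{0,1,2\}$. We write $c\approx c'$ if $c'=c\circ\theta$ for an increasing or decreasing bijection $\theta$ of $\DD$.

Colourings are coded by the points $e\in\E=\{0,1,2\}^{\DD\times\Nat}$, through $c_e(q)=\max_ke(q,k)$. Put
\[O(c)=\{e\in\E:c_e\approx c\}.\]
In a zero-dimensional separable metrizable space, open sets are countable unions of clopen sets. So a family $(c_z)$ indexed by such a space comes from a continuous map into $\E$ exactly when all the sets $\{z:c_z(q)\ge j\}$ are open. We then call the family \emph{admissible}.

For $j\le2$, let $H_j$ be the finite tree with $j$ branch points, each having three directions, rooted at an endpoint. It is unique up to a homeomorphism that preserves the root. The \emph{comb} $T_c$ is the dendrite obtained from $[0,1]$ by attaching at each $q\in\DD$ a copy of $H_{c(q)}$ by its root. The copies are disjoint and their diameters tend to $0$.

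In any dendrite, call a direction \emph{long} if it contains at least three branch points. If a point has exactly three directions and exactly two of them are long, call the third a \emph{tooth} and the point its \emph{base}. The teeth of $T_c$ are the attached trees without their roots, and the set of bases is $\DD$. Consequently, $T_c$ and $T_{c'}$ are homeomorphic if and only if $c\approx c'$.

\begin{lemma}\label{comb}
A dendrite $K$ is homeomorphic to a comb if and only if
\begin{enumerate}[label=(T\arabic*)]
\item every point has at most three directions, at most two of them long, and
\item the union of the teeth is dense in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Combs satisfy both conditions. Conversely, assume them, and let $R\neq\emptyset$ be the set of bases. If $r\in R$ and $x\ne r$, then one of the long directions at $r$ misses $x$. Hence \emph{the direction at $x$ containing $r$ is long}.

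Let $I$ be the smallest subcontinuum containing $R$. If $x$ were a branch point of $I$, every component of $I\setminus\{x\}$ would meet $R$, by minimality. Then $x$ would have three long directions in $K$. So $I$ is an arc or a point.

A tooth $U$ misses $R$, since it is not long. As $K\setminus U$ is a continuum, $U$ misses $I$ and is a component of $K\setminus I$. All components of $K\setminus I$ are open, so by (T2) all are teeth. It follows that $I$ is an arc and that its endpoints are not in $R$, for otherwise a base would have at most two directions. The canonical retraction $K\to I$ sends each tooth to its base, so $R$ is dense in $I$ by (T2).

Being the components of the complement of a subcontinuum of a dendrite, the teeth form a sequence with diameters tending to $0$. By (T1), the closure of each is a copy of some $H_j$ rooted at its base. A homeomorphism of $I$ onto $[0,1]$ that takes $R$ onto $\DD$ now identifies $K$ with a comb.
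\end{proof}

\subsection{The homeomorphism class of a comb}

\begin{prop}\label{combC}
Let $\G_{1+\alpha}\in\LL$. If $O(c)$ is $\G_\alpha$-complete, then $\hm{T_c}$ is $\G_{1+\alpha}$-complete. Consequently, $\iso{\C(T_c)}$ is $\G_{2+\alpha}$-complete.
\end{prop}

\begin{proof}
The last assertion follows from the first by Corollary~\ref{shift}. In both halves of the proof we refine the topology of $Z$ by declaring countably many closed sets open. The new topology $\tau$ is zero-dimensional and Polish \cite[13.2, 13.3]{Ke}. Its open sets are $F_\sigma$ in the old topology, so its $\G_\alpha$ sets are $\G_{1+\alpha}$ there.

\smallskip
\emph{Upper bound.} Let $z\mapsto K_z$, $z\in Z$, be a lift of $\K(Q)$, and let $y_n(z)$ be dense selections from Lemma~\ref{sel}. Let $F_{k,j}$ be the set of those $z$ for which any two points of $K_z$ at distance less than $1/j$ lie in a subcontinuum of $K_z$ of diameter at most $1/k$. These sets are closed, and we declare them open. We work in the topology $\tau$ on
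\[Z_0=\{z:K_z\text{ is a dendrite}\}.\]

First we check that arcs vary continuously. Let $z_i\to z$ in $Z_0$, and let $u_i,v_i\in K_{z_i}$ converge to $u,v$. Every cluster point $C$ of the arcs $[u_i,v_i]$ is a subcontinuum of $K_z$ containing $u$ and $v$, so $C\supseteq[u,v]$. Given $k$, local connectedness gives $j$ with $z\in F_{k,j}$, and then eventually $z_i\in F_{k,j}$. Take a finite chain in $[u,v]$ from $u$ to $v$ with steps shorter than $1/j$. Approximate it by chains in $K_{z_i}$ from $u_i$ to $v_i$, and join consecutive points by continua of diameter at most $1/k$. Their union contains $[u_i,v_i]$. So $C$ lies within $1/k$ of $[u,v]$ for every $k$, and $C=[u,v]$. In particular, medians of continuous selections are continuous, and $w\notin[u,v]$ is an open condition on $z$ for continuous selections $u,v,w$.

For a triple $t=(t_1,t_2,t_3)$ of indices, let $b_t(z)$ be the median of the points $y_{t_i}(z)$. Call $t$ \emph{proper} at $z$ if $b_t$ differs from all three points; this is an open condition. Below, only proper triples are considered. The branch points of $K_z$ are exactly the points $b_t$. The points $y_{t_i}$ lie in three distinct directions at $b_t$, which we call the $t$-directions. A point $w$ lies in the $i$th of them if and only if $b_t\notin[w,y_{t_i}]$, an open condition. Therefore it is also an open condition that a given $t$-direction contains at least $j$ branch points.

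Condition (T1) says that, for every proper $t$, each $y_n$ equals $b_t$ or lies in a $t$-direction, and not all three $t$-directions are long. This is a $G_\delta$ condition. Where it holds, a $t$-direction is a tooth if and only if the other two are long, which is an open condition. Condition (T2) then says that for all $n,k$ some $y_m$ with $\rho(y_m,y_n)<1/k$ lies in a tooth. By Lemma~\ref{comb}, the set $Z_1$ of those $z$ for which $K_z$ is a comb is $G_\delta$ in $(Z_0,\tau)$. It is thus $\Pz3$ in the original topology of $Z$.

On $(Z_1,\tau)$ the following conditions are open:
\begin{itemize}
\item $b_t$ is a base, and its tooth has at least $j$ branch points;
\item $b_s\ne b_t$;
\item $b_s=b_t$, since this means that the points $y_{s_i}$ lie in three different $t$-directions;
\item $b_t$ lies strictly between $b_s$ and $b_{s'}$.
\end{itemize}
Write each set $\{z\in Z_1:b_t\text{ is a base}\}$ as a countable union of clopen sets. Go through all these clopen sets, skipping those that miss $z$ or give a base already listed. This enumerates the bases of $K_z$ without repetition as $r_1(z),r_2(z),\dots$, where each $r_n$ is $b_t$ for a locally constant $t$.

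Order the bases along their arc so that $r_1<r_2$. Of any three bases exactly one lies between the other two, so the order on each finite set of indices is locally constant. Cantor's back-and-forth procedure gives an order isomorphism $q\mapsto r_{n(q,z)}(z)$ of $\DD$ onto the set of bases, with $n(q,z)$ locally constant in $z$. Let $c_z(q)$ be the number of branch points in the corresponding tooth. The family $(c_z)$ is admissible on $(Z_1,\tau)$, and $K_z$ is homeomorphic to $T_{c_z}$. Hence $\{z:K_z\in\hm{T_c}\}$ is $\G_\alpha$ in $(Z_1,\tau)$, and so $\G_{1+\alpha}$ in $Z$. Lemma~\ref{lift} gives $\hm{T_c}\in\G_{1+\alpha}$.

\smallskip
\emph{Lower bound.} Let $A\subseteq Z$ be $\G_{1+\alpha}$. It is built from countably many closed sets, and after we declare these open it becomes $\G_\alpha$. As $O(c)$ is $\G_\alpha$-hard, there is a $\tau$-admissible family with $A=\{z:c_z\approx c\}$. The sets $\{z:c_z(q)\ge j\}$ are $F_\sigma$ in the original topology, to which we now return. It suffices to construct copies of $T_{c_z}$ that depend continuously on $z$. We do this in a separable Hilbert space, which embeds topologically into $Q$.

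Let $F=\bigcup_kF_k\subseteq Z$, where $\emptyset=F_0=F_1\subseteq F_2\subseteq\cdots$ are closed. Put $\ep_k=2^{-k}\min\{1,\operatorname{dist}(z,F_k)\}$, with $\operatorname{dist}(z,\emptyset)=\infty$. For an orthonormal sequence $(e_k)_{k\ge0}$ put $v_k=\ep_ke_{2k}$ and $w_k=\ep_{k-1}e_{2k+1}$, $k\ge1$. Consider the union of segments
\[G_F(z)=[e_0,0]\cup\bigcup_{k\ge1}\big([v_k,w_k]\cup[w_k,v_{k+1}]\big).\]
This compact set depends continuously on $z$. If $z\notin F$, it is an arc from $e_0$ to $v_1=e_2/2$. If $k$ is least with $z\in F_k$, then $v_k=0$, $w_k\ne0$, and all later vertices are $0$. In that case $G_F(z)$ is a simple triod with endpoints $e_0$, $v_1$ and $w_k$.

For $q\in\DD$, join end to end the sets $G_F(z)$ for $F=\{z:c_z(q)\ge1\}$ and for $F=\{z:c_z(q)\ge2\}$, using two orthogonal subspaces and the endpoints $e_0,v_1$. The result is a copy of $H_{c_z(q)}$. If $q$ is the $n$th element of $\DD$ in a fixed enumeration, scale this copy by $2^{-n}$ and attach it at the point $q$ of a unit segment. Use subspaces orthogonal to each other and to the segment for different $q$. The union is the required copy of $T_{c_z}$.
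\end{proof}

\subsection{The choice of colourings}
We use the fact \cite[23.A]{Ke} that
\[S_3=\{x\in2^{\Nat\times\Nat}:\text{only finitely many rows }x(i,\cdot)\text{ vanish identically}\}\]
is $\Si3$-complete.

\begin{lemma}\label{col}
If $\G\in\LL$, or if $\G$ is one of $\Pz2$, $\Dz2$, $\Si3$, then there is a colouring $c$ such that $O(c)$ is $\G$-complete.
\end{lemma}

\begin{proof}
\emph{The class $\Pz2$.} Let $c$ be constantly $2$. Then $O(c)$ is $G_\delta$. A set $\bigcap_{q\in\DD}U_q$ with $U_q$ open is reduced to it by $c_z(q)=2\chi_{U_q}(z)$.

\smallskip
\emph{The class $\Dz2$.} Let $c$ be $0$ at $1/2$ and $1$ elsewhere. Then $e\in O(c)$ means that $c_e\le1$, that $c_e$ has at most one zero, and that it has at least one. These conditions are closed, $G_\delta$ and $F_\sigma$, respectively.

Let $A,B\subseteq Z$ be $F_\sigma$. Since $Z$ is zero-dimensional, each is a countable disjoint union of closed sets. List the pieces of $A$ once and those of $B$ twice, as $(F_q)_{q\in\DD}$. The admissible family $c_z(q)=1-\chi_{F_q}(z)$ reduces $A\setminus B$ to $O(c)$.

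\smallskip
\emph{The class $\Si3$.} Let $c=\chi_{(0,1/2)}$. The equivalent colourings are $\chi_{(0,q)}$ and $\chi_{(q,1)}$ for $q\in\DD$. So $O(c)$ is a countable union of $G_\delta$ sets. For $x\in2^{\Nat\times\Nat}$ put
\[r(x)=\tfrac12-\sum\{2^{-i^2-2}:x(i,\cdot)=0\}.\]
The function $r$ is lower semicontinuous, so $c_x=\chi_{(0,r(x))}$ is admissible. Moreover, $c_x\approx c$ if and only if $r(x)$ is rational. Binary expansions of rationals are eventually periodic, so this happens exactly when $x\in S_3$.

\smallskip
\emph{The classes from $\LL$.} By \cite{GR} and \cite[Theorems~1.2, 1.3 and the remarks following them]{GHH}, for every $\G\in\LL$ there is a countably infinite linear order $L$ whose copies form a $\G$-complete subset of the space $\mathrm{LO}$ of linear orders on $\Nat$.

For $M\in\mathrm{LO}$, add a new least element $*$ and order $(\{*\}\cup M)\times\Rat$ lexicographically. Give $(*,0)$ colour $2$, the points $(m,0)$ with $m\in M$ colour $1$, and all other points colour $0$. The back-and-forth procedure transports this to a colouring $c_M$ of $\DD$, with each value locally constant in $M$. The point of colour $2$ lies to the left of all points of colour $1$, so it fixes the orientation. Thus $c_M\approx c_L$ if and only if $M\cong L$, and $O(c_L)$ is $\G$-hard.

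For the upper bound, put $P=\{q:c_e(q)\ge1\}$ and consider the conditions:
\begin{enumerate}[label=(L\arabic*)]
\item $P$ is infinite, exactly one point $s$ has colour $2$, and $s$ is the least or the greatest element of $P$;
\item every $q\in\DD$ lies in an open interval that misses $P\setminus\{q\}$;
\item for every $q\in\DD$ there is $p\in P$ with no point of $P$ strictly between $p$ and $q$.
\end{enumerate}
They define a $\Pz3$ set $\E_0\supseteq O(c_L)$. For $e\in\E_0$, enumerate $P\setminus\{s\}$ in the order in which $e$ reveals its points, and order these points by their distance from $s$. This gives a continuous map $e\mapsto M(e)\in\mathrm{LO}$.

We check that $c_e\approx c_{M(e)}$. After a reversal we may assume $s=\min P$. By (L2), the maximal convex subsets of $\DD$ disjoint from $P$ have no endpoints, so they are copies of $\Rat$. Also by (L2), each point of $P$ has such a set immediately on either side. By (L3), each such set is adjacent to a point of $P$. So $\DD$ arises from $P$ by inserting a copy of $\Rat$ into exactly those cuts, improper ones included, that are adjacent to a point of $P$. The same description holds for $c_{M(e)}$. Hence $O(c_L)=\{e\in\E_0:M(e)\cong L\}$, which belongs to $\G$.
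\end{proof}

\section{A $\Si4$-complete isometry class}\label{s:sol}

The combs do not give the class $\Si4$. For it we use cohomology, guided by the known $\Sigma_3$ Scott sentences of subgroups of $\Rat$ \cite{KS}. Let $\mathcal H\subseteq\K(Q)$ be the set of hereditarily indecomposable circle-like continua. Its members with nonzero first \v Cech cohomology group $\check H^1$ are the \emph{pseudo-solenoids}. We need three known facts.

\begin{enumerate}[label=(H\arabic*)]
\item The set $\mathcal H$ is $G_\delta$. See \cite{Bi} for hereditary indecomposability and \cite{CDM} for circle-likeness.
\item Two members of $\mathcal H$ are homeomorphic if and only if their groups $\check H^1$ are isomorphic \cite{Fe}.
\item For every sequence $(d_n)$ in $\Nat$ there are self-maps $f_n$ of the circle, with $f_n$ of degree $d_n$, whose inverse limit is hereditarily indecomposable \cite{Bi,Ro}. The maps are chosen successively: it suffices that $f_n$ be $\ep$-crooked for an $\ep>0$ determined by $f_1,\dots,f_{n-1}$ (see also \cite[Sections~2 and~5]{BK}). So we may take $f_n$ to depend only on $d_1,\dots,d_n$.
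\end{enumerate}

Let $p_1,p_2,\dots$ be the primes. For $I\subseteq\Nat$, let $G_I$ be the subgroup of $\Rat$ generated by $1$ and the numbers $1/p_i$, $i\in I$. A torsion-free abelian group of rank at most one is isomorphic to $G_\Nat$ exactly when it has an element whose positive integer divisors are the square-free numbers. In particular, $G_I\cong G_\Nat$ if and only if $I$ is cofinite.

\begin{prop}\label{sol}
Let $K$ be the pseudo-solenoid with $\check H^1(K)\cong G_\Nat$. Then $\hm K$ is $\Si3$-complete, and $\iso{\C(K)}$ is $\Si4$-complete.
\end{prop}

\begin{proof}
Each $L\in\mathcal H$ is an inverse limit of circles, so $\check H^1(L)$ is torsion-free of rank at most one. Recall that $\check H^1(L)$ is the group of nowhere vanishing continuous complex functions on $L$ modulo exponentials. Every class is represented by a member $f$ of a fixed countable dense subset of $C(Q,\mathbb C)$. The class of $f$ is divisible by $m$ if and only if $|f-g^m|<|f|$ on $L$ for some $g\in C(Q,\mathbb C)$. This condition is open in $L$, and so is the condition that $f$ has no zero on $L$.

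By (H2), $L\in\hm K$ if and only if $L\in\mathcal H$ and some such $f$ has a class divisible by exactly the square-free numbers. Together with (H1), this gives $\hm K\in\Si3$.

For hardness, enumerate $\Nat\times\Nat$ as $(i_n,k_n)$. For $x\in2^{\Nat\times\Nat}$ put $d_n=p_{i_n}$ if $k_n$ is the position of the first $1$ in row $i_n$, and $d_n=1$ otherwise. Let $L_x$ be the inverse limit from (H3), taken inside a fixed copy of the infinite torus in $Q$. The bonding maps are onto, so each finite-dimensional projection of $L_x$ depends on finitely many coordinates of $x$. Hence $x\mapsto L_x$ is continuous. By the continuity of \v Cech cohomology,
\[\check H^1(L_x)\cong\bigcup_n(d_1\cdots d_n)^{-1}\mathbb Z=G_I,\]
where $I$ is the set of indices of the nonzero rows of $x$. Thus $L_x\in\hm K$ if and only if $x\in S_3$. The assertion about $\C(K)$ follows from Corollary~\ref{shift}.
\end{proof}

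\section{Proof of Theorem~\ref{A} and a question}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (iii) is Proposition~\ref{tri}. By Proposition~\ref{trans}, $\iso{\C(K)}$ is $\Pz3$-hard and hence not $\Si3$. So it is complete for some $\G\in\LL$. By the same proposition, $\G$ is the least class in $\LL$ containing $\Sq(K)$, and therefore does not depend on $\N$. This proves (i).

We turn to (ii). The classes $\Pz3$ and $\Dz3$ are realized by $[0,\omega]$ and $[0,\omega\cdot2]$, by \cite{CDKR}. The class $\Si4$ is realized in Proposition~\ref{sol}. Every other member of $\LL$ contains $\Pz4$ and has the form $\G_{2+\alpha}$, where $\G_\alpha$ is in $\LL$ or is one of $\Pz2$, $\Dz2$, $\Si3$. It is realized by a comb, by Lemma~\ref{col} and Proposition~\ref{combC}.
\end{proof}

Our examples for the additive classes rely on connectedness. We have not settled the following question, which by Theorem~\ref{C}(i) concerns countable Boolean algebras.

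\begin{ques}
For which $\alpha$ is there a zero-dimensional metrizable compact space $K$ such that $\iso{\C(K)}$ is $\Si\alpha$-complete?
\end{ques}

\end{document}
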